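\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[A short proof of the Meurman--Primc basis theorem]
{A short proof of the Meurman--Primc theorem on the basic
$\mathfrak{sl}(3,\mathbb C)^{\sim}$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Meurman and M.~Primc found a monomial basis of the basic
$A_2^{(1)}$-module, described by 54 quadratic and two cubic families of
forbidden factors. We give an elementary, self-contained proof of their
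theorem. In the principal gradation the forbidden factors become four
conditions on the gaps between parts, and spanning can be read off from six
quadratic relations. The monomials are counted by comparing a recurrence on
the largest part with the removal of a hook from an ordinary partition, and
the principal Heisenberg subalgebra gives the matching lower bound for the
module. The proof uses no relations among relations, no crystal bases and no
character formula. It also gives a polynomial version of the associated
Rogers--Ramanujan type identity.
\end{abstract}

\maketitle

\section*{Introduction}

In their work on the Rogers--Ramanujan identities, J.~Lepowsky and
R.~L.~Wilson \cite{LW} showed how difference conditions on partitions arise
in standard modules of affine Lie algebras. Relations among vertex operators
allow some monomials to be dropped from a spanning set, and the difference
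conditions describe the monomials that remain. The harder step is usually to
prove that these are linearly independent. The method led S.~Capparelli
\cite{C} to new partition identities, and A.~Meurman and M.~Primc carried it
out for all standard $A_1^{(1)}$-modules \cite{MP1} and for the basic
$A_2^{(1)}$-module \cite{MP2}. The last case is the subject of this paper.

To state the theorem, let $\F$ be any field of characteristic $0$, let
$\g=\mathfrak{sl}(3,\F)$, and let $\h$ be its diagonal subalgebra. Write
$E_{ab}$ for the matrix units and put $H_{ab}=E_{aa}-E_{bb}$. The basis of
$\g$ used in \cite{MP2} is
\begin{gather*}
X_1=E_{13},\quad X_2=E_{12},\quad X_3=E_{23},\quad X_4=H_{12},\\
X_5=H_{23},\quad X_6=E_{32},\quad X_7=E_{21},\quad X_8=E_{31}.
\end{gather*}
Let $V=L(\Lambda_0)$ be the basic module of the affine Lie algebra
$\tilde\g$, with highest weight vector $v_0$. On $V$ we have
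\[
[x(m),y(n)]=[x,y](m+n)+m\,\delta_{m+n,0}\operatorname{tr}(xy),\qquad
x(m)v_0=0\ \text{ for } m\ge0 .
\]
A monomial $X_{i_1}(j_1)\cdots X_{i_s}(j_s)$ is \emph{ordered} if
$j_1\le\dots\le j_s<0$, and $i_r\ge i_{r+1}$ whenever $j_r=j_{r+1}$. Let $\R$
consist of the following monomials, for all $j<0$:
\begin{align*}
&X_i(j)X_k(j), & ik={}&11,21,22,31,32,33,42,43,44,51,52,53,54,55,\\
& & &62,64,65,66,73,74,75,76,77,85,86,87,88;\\
&X_i(j-1)X_k(j), & ik={}&11,12,13,14,15,16,17,18,22,24,26,27,28,\\
& & &33,35,36,37,38,47,48,56,58,66,68,77,78,88;
\end{align*}
\[
X_3(j-1)X_4(j)X_1(j),\qquad X_8(j-1)X_4(j-1)X_6(j).
\]
We call an ordered monomial \emph{admissible} if, as a monomial in commuting
variables, it is divisible by no element of $\R$. These are the
``difference $\R$ conditions'' of \cite{MP2}.

\begin{thmA}[Meurman--Primc]
The vectors $uv_0$, where $u$ runs over the admissible monomials, form a
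basis of $L(\Lambda_0)$.
\end{thmA}

The proof in \cite{MP2} constructs four families of relations among
relations, of dimensions $64$, $35$, $35$ and $27$. It compares these numbers
with a count of overlaps of the quadratic elements of $\R$, and then resolves
the overlaps with the cubic elements case by case. A second route starts from
Primc's identity \cite{P}, obtained from the crystal base character formula.
J.~Dousse and I.~Konan \cite{DK1,DK2} extended that identity to all ranks,
and by a bijection they deduced a family of identities which includes the
enumeration of admissible monomials. S.~Kanade \cite{Ka} combined their
identities with a Gr\"obner basis computation to prove classical freeness of
the level one vertex algebra of $\mathfrak{sl}(n)$ for every $n$.

Our proof is closest to this second route, since it also combines spanning
with a count. It treats only $\mathfrak{sl}(3)$, but it carries out both
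steps directly. For spanning we compare monomials of the same length by the
sum of the squares of the principal degrees of their factors. Each relation
that we need then has a single leading product, no ordering of the $X_i$ is
involved, and the cubic conditions just say that two nonproportional coroots
span $\h$. For the count we derive a recurrence on the largest factor, and we
solve it by repeatedly differencing the generating functions of ordinary
partitions with bounded hook lengths. The answer is the graded dimension of
the Fock space of the principal Heisenberg subalgebra, which is contained in
$V$. Apart from the Poincar\'e--Birkhoff--Witt theorem and the gradation of
$V$, we take from the literature only the two textbook facts stated in
\eqref{eq:facts} below.

Several ingredients are borrowed. The quadratic relations come from
$X_1(z)^2=0$ (cf.~\cite{LP}) and are those used in \cite{MP2}, where the
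principal degrees of the factors also appear, in the statement of the
partition identity. The principal Heisenberg subalgebra is that of
\cite{KKLW}. Recurrences on the largest part were applied to Capparelli's and
Primc's identities in \cite{AAG} and \cite{D}. The decomposition of a
partition into hooks is classical; we use it in the manner of K.~Alladi
\cite{Al}.

Theorem A is proved in the next section. In the last section we record the
polynomial identity which the count provides (Theorem B).

\section*{Admissible monomials and the basic module}

We use the principal gradation of $\tilde\g$, given by
\[
\deg E_{ab}(-m)=3m+a-b\quad(a\ne b),\qquad \deg h(-m)=3m\quad(h\in\h),
\]
and the corresponding gradation $V=\bigoplus_{n\ge0}V_n$ with $v_0\in V_0$.
An element $X_i(-m)$ with $m\ge1$ is a \emph{part} of \emph{color} $X_i$. The
only part of degree $1$ is $X_1(-1)$, and the parts of degree $2$ are
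$X_2(-1)$ and $X_3(-1)$. The others are, for $m\ge1$,
\begin{equation}\label{eq:parts}
\begin{array}{llll}
\text{degree } 3m: & X_4(-m), & X_5(-m), & \\
\text{degree } 3m+1: & X_1(-m-1), & X_6(-m), & X_7(-m),\\
\text{degree } 3m+2: & X_8(-m), & X_3(-m-1), & X_2(-m-1).
\end{array}
\end{equation}
The \emph{gap} between two homogeneous elements is the absolute value of the
difference of their degrees.

The six colors $E=E_{ab}$, $a\neq b$, are the \emph{root colors}. For these
put $E^t=E_{ba}$ and $H_E=H_{ab}$; the last two rows of \eqref{eq:parts} have
transposed colors in each column. Define the \emph{partner} of $E$ by
\[
P(E)=X_5\ \text{ if } E\in\{X_2,X_7\},\qquad P(E)=X_4\ \text{ otherwise}.
\]
Then $P(E^t)=P(E)$, and $\{P(E),H_E\}$ is a basis of $\h$.

\begin{lemma}\label{lem:gaps}
An ordered monomial is admissible if and only if the following hold.
\begin{enumerate}
\item[(i)] Any two of its parts have gap at least $2$.
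\item[(ii)] Two parts with gap $2$ have colors $\{E,E^t\}$ or $\{E,P(E)\}$
for some root color $E$.
\item[(iii)] Two parts with gap $3$ do not have the same root color.
\item[(iv)] If parts of degrees $3m+2$, $3m$ and $3m-2$ all occur, then the
first and the last have transposed colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $ik$ for $X_i(j)X_k(j)$ and $i|k$ for $X_i(j-1)X_k(j)$. By
\eqref{eq:parts}, the pairs violating (i)--(iii) are the following, arranged
by the gap and by the larger degree modulo $3$:
\[
\begin{array}{c|l|l|l}
\text{gap} & \equiv0 & \equiv1 & \equiv2\\ \hline
0 & 44,\,54,\,55 & 11,\,66,\,76,\,77,\,1|6,\,1|7
  & 22,\,32,\,33,\,88,\,2|8,\,3|8\\ \hline
1 & 42,\,43,\,52,\,53, & 64,\,65,\,74,\,75, & 21,\,31,\,86,\,87,\\
  & 4|8,\,5|8 & 1|4,\,1|5 & 1|8,\,2|6,\,2|7,\,3|6,\,3|7\\ \hline
2 & 51,\,4|7,\,5|6 & 62,\,73,\,1|2,\,1|3,\,6|8,\,7|8
  & 85,\,2|4,\,3|5\\ \hline
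3 & & 1|1,\,6|6,\,7|7 & 2|2,\,3|3,\,8|8
\end{array}
\]
These are exactly the 54 quadratic families in $\R$. If (ii) holds, then
parts of degrees $3m+2$, $3m$, $3m-2$ have colors $257$, $346$, $841$, $341$
or $846$. Condition (iv) excludes the last two, and these are the cubic
families in $\R$.
\end{proof}

We turn to the relations. The highest weight vector and the Sugawara operator
$L_{-1}$ satisfy
\begin{equation}\label{eq:facts}
E_{13}(-1)^2v_0=0;\qquad L_{-1}v_0=0,\quad [L_{-1},x(-m)]=m\,x(-m-1)
\end{equation}
(see \cite[\S10.1 and \S12.8]{K}). For $x\in\g$ set
$x^-(z)=\sum_{m\ge1}x(-m)z^{m-1}$, and define a linear map
\[
\phi\colon S^2(\g)\to V[[z]],\qquad
\phi(xy)=\tfrac12\bigl(x^-(z)y^-(z)+y^-(z)x^-(z)\bigr)v_0 .
\]

\begin{lemma}\label{lem:rel}
Whenever $\{a,b,c\}=\{1,2,3\}$, the kernel of $\phi$ contains
\begin{gather}
E_{ab}^2,\qquad E_{ab}E_{ac},\qquad E_{ab}E_{cb},\qquad E_{ab}H_{ab},
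\label{eq:mono}\\
E_{ac}E_{cb}-E_{ab}H_{ac},\qquad H_{ab}^2-2E_{ab}E_{ba}.\label{eq:bino}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:facts}, $\phi(E_{13}^2)=e^{zL_{-1}}E_{13}(-1)^2v_0=0$. Since
$\g v_0=0$, the map $\phi$ commutes with $\g$. Its kernel is therefore a
finite-dimensional $\g$-module, and by Weyl group symmetry it contains every
$E_{ab}^2$. Applying $\ad E_{bc}$, $\ad E_{ca}$ and $\ad E_{ba}$ to
$E_{ab}^2$ gives nonzero multiples of the other three elements of
\eqref{eq:mono}. The elements of \eqref{eq:bino} are
$(\ad E_{ca})(E_{ab}E_{ac})$ and $-(\ad E_{ba})(E_{ab}H_{ab})$.
\end{proof}

Let $\mathcal P$ be the commutative polynomial algebra on the parts. We
identify its monomials with the ordered monomials, and extend $u\mapsto uv_0$
to a linear map $\mathcal P\to V$. This map is onto by the
Poincar\'e--Birkhoff--Witt theorem. A monomial whose parts have degrees
$d_1,\dots,d_s$ has \emph{type}
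\[
(n,s,\sigma)=(d_1+\dots+d_s,\ s,\ d_1^2+\dots+d_s^2).
\]
We say that $(n,s',\sigma')$ is \emph{lower} than $(n,s,\sigma)$ if $s'<s$,
or if $s'=s$ and $\sigma'>\sigma$. This totally orders the finitely many
types of a given degree $n$. Types add under multiplication, and addition
preserves the order.

For a type $\tau$, let $V_{<\tau}$ be the span of the vectors $uv_0$ with $u$
of lower type. Let $J_\tau$ be the space of linear combinations $p$ of
monomials of type $\tau$ such that $pv_0\in V_{<\tau}$, and put
$J=\bigoplus_\tau J_\tau$.

The space $J$ is an ideal of $\mathcal P$. Indeed, reordering a product of
parts changes it only by shorter monomials of the same degree. So if
$p\in J_\tau$ and $w$ is a monomial of type $\tau'$, then modulo
$V_{<\tau+\tau'}$ we have $(wp)v_0\equiv w(pv_0)$. The last vector is a
combination of vectors $w(uv_0)\equiv(wu)v_0\equiv0$, with $u$ of type lower
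than $\tau$.

\begin{lemma}\label{lem:J}
The ideal $J$ contains the following products, where $E,E'$ are root colors
and $m,m'\ge1$:
\begin{enumerate}
\item[(a)] every product of two parts with gap $0$ or $1$;
\item[(b)] $E(-m)E'(-m')$, if the gap is $2$ and $E'\ne E^t$;
\item[(c)] $E(-m)H_E(-m')$, if the gap is $2$;
\item[(d)] $E(-m-1)E(-m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a relation $r$ from Lemma~\ref{lem:rel} and an integer $M\ge2$. Form
$r_M\in\mathcal P$ by replacing each summand $xy$ of $r$ with
\[
\sum_{m+m'=M,\ m,m'\ge1}x(-m)y(-m').
\]
All terms of $r_M$ have the same degree $n$. Since $\phi(r)=0$, the vector
$r_Mv_0$ is a combination of vectors $uv_0$ with $u$ of length one and degree
$n$. A term whose factors have degrees $d,d'$ has
$\sigma=\frac12\bigl(n^2+(d-d')^2\bigr)$, so a larger gap means a lower type.
Hence \emph{the sum of the terms of $r_M$ with the smallest gap lies in $J$.}

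Within one summand $xy$, the difference $d-d'$ moves in steps of $6$. So a
term with gap at most $2$ has a smaller gap than every other term of that
summand. Thus every term with gap at most $2$ arising from \eqref{eq:mono}
lies in $J$, which gives (c). For $r=E^2$ and odd $M$ the smallest gap is $3$,
and the two terms with this gap are equal. This gives (d).

Now let $r$ be in \eqref{eq:bino}. Since $a-c\equiv c-b\pmod 3$, all gaps in
the first summand of $r$ are divisible by $3$, while no gap in the second
summand is. Also, all gaps in $r_M$ have the parity of $n$. So a term with
gap $0$ or $1$ has a smaller gap than every other term of $r_M$, and it lies
in $J$.

Every product of two root colors has one of the forms
\[
E_{ab}^2,\qquad E_{ab}E_{ac},\qquad E_{ab}E_{cb},\qquad E_{ac}E_{cb},\qquad
E_{ab}E_{ba},
\]
so it occurs as a summand in \eqref{eq:mono} or \eqref{eq:bino}. This proves
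(a) for two root colors. It also proves (b), because the first three forms
are in \eqref{eq:mono} and the fourth cannot have gap $2$. For one root color
$E_{ab}$, (a) holds because $H_{ab}$ and $H_{ac}$ span $\h$. If both colors
are in $\h$, then the gap is $0$, and (a) holds because $H_{12}^2$,
$H_{23}^2$ and $H_{13}^2$ span $S^2(\h)$.
\end{proof}

\begin{proposition}\label{prop:span}
The vectors $uv_0$, with $u$ admissible of degree $n$, span $V_n$.
\end{proposition}

\begin{proof}
By induction on the type, it is enough to show that each monomial $u$ either
lies in $J$ or is congruent modulo $J$ to a multiple of an admissible
monomial of the same type.

If $u$ violates (i) or (iii), or has two parts of root colors violating (ii),
then $u\in J$ by (a), (d) or (b). Suppose that $u$ violates (iv), and let
$E,E'$ be the colors of the two outer parts. Then $E'\ne E^t$, and $E'\ne E$
by \eqref{eq:parts}, so $H_E$ and $H_{E'}$ span $\h$. Expanding the color of
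the middle part in this basis, we get $u\in J$ by (c).

In the remaining case, (ii) can fail only for a part $h(-m)$, $h\in\h$, at
gap $2$ from a part of some root color $E$. Write $h=\alpha P(E)+\beta H_E$.
By (c) we may replace $h(-m)$ with $\alpha P(E)(-m)$ modulo $J$. If a second
part lies at gap $2$ from $h(-m)$, then its color is $E^t$ by (iv), and $E^t$
has the same partner. Doing this for each such $h(-m)$ gives a multiple of an
admissible monomial of the same type.
\end{proof}

Next we bound $V_n$ from below. Define $c_n$ by
\[
\sum_{n\ge0}c_nq^n=\prod_{r\ge1,\ 3\nmid r}(1-q^r)^{-1}.
\]

\begin{lemma}\label{lem:heis}
We have $\dim V_n\ge c_n$.
\end{lemma}

\begin{proof}
For an integer $r$ not divisible by $3$, let $p_r$ be the sum of the three
elements $E_{ab}(m)$ with $3m+b-a=r$. It has degree $-r$, and $p_rv_0=0$ for
$r>0$. In the loop algebra, $p_r$ is the $r$-th power of the matrix
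$E_{12}+E_{23}+tE_{31}$, so only the central term contributes to
$[p_r,p_{r'}]$. This term vanishes unless $r+r'=0$, and then it is the sum of
the three values of $m$, which is $r$. Hence $p_r$, for $r>0$, acts on the
vectors $f(p_{-1},p_{-2},p_{-4},\dots)v_0$ as $r\,\partial/\partial p_{-r}$.
Any nonzero polynomial $f$ can be differentiated to a nonzero constant, so
$fv_0\ne0$. The polynomials homogeneous of degree $n$ form a space of
dimension $c_n$.
\end{proof}

It remains to count the admissible monomials. For $d\ge0$ let
$S_d=\sum q^{\deg u}$, summed over the admissible $u$ all of whose parts have
degree at most $d$. Thus $S_0=1$, $S_1=1+q$ and $S_2=1+q+2q^2$.

\begin{lemma}\label{lem:rec}
For $d\ge3$,
\[
S_d-S_{d-1}=q^d\cdot
\begin{cases}
S_{d-2}+S_{d-3} & \text{if } d\equiv0\pmod3,\\
S_{d-2}+S_{d-3}+S_{d-4} & \text{if } d\equiv1\pmod3,\\
S_{d-2}+S_{d-3}+S_{d-4}+q^{d-2}S_{d-5} & \text{if } d\equiv2\pmod3.
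\end{cases}
\]
\end{lemma}

\begin{proof}
The difference $F_d=S_d-S_{d-1}$ counts the admissible monomials whose
largest part has degree $d$. We use Lemma~\ref{lem:gaps} to count the
possible colors of that part, given the smaller parts.

Let $d\equiv0$. The color is forced if a part of degree $d-2$ is present, and
otherwise there are two choices. So
\begin{equation}\label{eq:F0}
F_d=q^d(F_{d-2}+2S_{d-3}).
\end{equation}

Let $d\equiv1$. There is one choice if the next part has degree $d-2$, there
are two if it has degree $d-3$, and otherwise there are three. So
$F_d=q^d(F_{d-2}+2F_{d-3}+3S_{d-4})$.

Let $d\equiv2$. As in the previous case, the monomials with no part of degree
$d-2$ contribute $q^d(2F_{d-3}+3S_{d-4})$. In the others, the two largest
parts have colors $E$ and $P(E)$. If there is a part of degree $d-4$, then
(iv) forces $E$ to be the transpose of its color, and (ii) is then satisfied.
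If there is none, then $E$ can be chosen in three ways. These monomials
contribute
\[
q^{2d-2}(F_{d-4}+3S_{d-5})=q^d(F_{d-2}+q^{d-2}S_{d-5}),
\]
by \eqref{eq:F0} with $d-2$ in place of $d$.

Substituting $F_e=S_e-S_{e-1}$ gives the three formulas.
\end{proof}

We solve this recurrence in terms of ordinary partitions. If the diagram of a
partition $\lambda$ has $a$ columns and $b$ rows, put $e(\lambda)=a+b-1$.
This is the largest hook length of $\lambda$, and it is $-1$ for the empty
partition. For $d\ge-1$ let $T_d=\sum_{e(\lambda)\le d}q^{|\lambda|}$.

Removing the first row and column from a partition with $e(\lambda)=d$ leaves
a partition $\mu$ of $|\lambda|-d$ with $e(\mu)\le d-2$. Each such $\mu$
arises $d-1-e(\mu)$ times: if it has $a$ columns and $b$ rows, then we must
choose $a'>a$ and $b'>b$ with $a'+b'=d+1$. This is also the number of the
sums $T_{-1},\dots,T_{d-2}$ in which $\mu$ is counted. Therefore
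\begin{equation}\label{eq:hook}
T_d-T_{d-1}=q^d\sum_{e=-1}^{d-2}T_e\qquad(d\ge0).
\end{equation}
Put $T^{(0)}_d=T_d$, and for $N\ge1$ and $d\ge3N-1$ define
\begin{equation}\label{eq:TN}
T^{(N)}_d=T^{(N-1)}_d-q^{3N}T^{(N-1)}_{d-3}.
\end{equation}

\begin{proposition}\label{prop:count}
For $d\ge0$ we have $S_d=T_d^{(\lfloor d/3\rfloor)}$. Consequently there are
exactly $c_d$ admissible monomials of degree $d$.
\end{proposition}

\begin{proof}
We first show that, for $N\ge1$ and $d\ge3N$,
\begin{equation}\label{eq:key}
T^{(N)}_d-T^{(N)}_{d-1}
=q^d\bigl(T^{(N-1)}_{d-2}+T^{(N-1)}_{d-3}+T^{(N-1)}_{d-4}\bigr).
\end{equation}
For $N=1$, take \eqref{eq:hook} at $d$ and subtract $q^3$ times
\eqref{eq:hook} at $d-3$. To pass from $N$ to $N+1$, take \eqref{eq:key} at
$d$ and subtract $q^{3N+3}$ times \eqref{eq:key} at $d-3$. The left side
becomes $T^{(N+1)}_d-T^{(N+1)}_{d-1}$, and the right side becomes
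\[
q^d\sum_{k=2}^4\bigl(T^{(N-1)}_{d-k}-q^{3N}T^{(N-1)}_{d-k-3}\bigr)
=q^d\sum_{k=2}^4T^{(N)}_{d-k}.
\]

Now put $U_d=T_d^{(\lfloor d/3\rfloor)}$. Then $U_0=1$, $U_1=1+q$ and
$U_2=1+q+2q^2$. For $d\ge3$, equation \eqref{eq:key} with
$N=\lfloor d/3\rfloor$ is the recurrence of Lemma~\ref{lem:rec} for $U$, as
we see from \eqref{eq:TN}:
\begin{itemize}
\item If $d=3N$, then $T^{(N)}_{d-1}=U_{d-1}-q^dT^{(N-1)}_{d-4}$. The term
$q^dT^{(N-1)}_{d-4}$ cancels from both sides, and we are left with
$U_d-U_{d-1}=q^d(U_{d-2}+U_{d-3})$.
\item If $d=3N+1$, then \eqref{eq:key} reads
$U_d-U_{d-1}=q^d(U_{d-2}+U_{d-3}+U_{d-4})$.
\item If $d=3N+2$, then $T^{(N-1)}_{d-2}=U_{d-2}+q^{d-2}U_{d-5}$, and the
other four terms are $U_d$, $U_{d-1}$, $U_{d-3}$ and $U_{d-4}$.
\end{itemize}
Hence $U_d=S_d$ for all $d$.

Since $e(\lambda)\le|\lambda|$, the polynomial $T_d$ agrees with
$\prod_{r\ge1}(1-q^r)^{-1}$ modulo $q^{d+1}$. By \eqref{eq:TN} and induction
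on $N$,
\[
T^{(N)}_d\equiv\prod_{i=1}^N(1-q^{3i})\prod_{r\ge1}(1-q^r)^{-1}
\pmod{q^{d+1}}\qquad(d\ge3N).
\]
For $N=\lfloor d/3\rfloor$ the right side is congruent to $\sum c_nq^n$. So
the coefficient of $q^d$ in $S_d$ is $c_d$, and this coefficient counts all
admissible monomials of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:count} there are $c_n$ admissible monomials $u$ of
degree $n$. The vectors $uv_0$ span $V_n$ by Proposition~\ref{prop:span}, and
$\dim V_n\ge c_n$ by Lemma~\ref{lem:heis}. So they form a basis of $V_n$, for
every $n$.
\end{proof}

\section*{A polynomial identity}

Meurman and Primc deduce a partition identity from Theorem A and the
Weyl--Kac character formula \cite[Theorem B]{MP2}. Their three-colored
partitions are the admissible monomials, with the parts renamed according to
their principal degrees. Proposition~\ref{prop:count} proves that identity
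without representation theory, and it gives the following finite form, in
which brackets denote Gaussian binomial coefficients.

\begin{thmB}
Let $d\ge0$ and $N=\lfloor d/3\rfloor$. The generating function of the
admissible monomials with all parts of degree at most $d$ is
\[
S_d=\sum_{k=0}^N(-1)^kq^{3k(k+1)/2}\qbin{N}{k}_{q^3}T_{d-3k},
\qquad
T_e=1+\sum_{\substack{a,b\ge0\\ a+b<e}}q^{a+b+1}\qbin{a+b}{a}_q .
\]
The number of these monomials is $2^{d-3N}7^N$, and
\[
\lim_{d\to\infty}S_d=\prod_{r\ge1}(1+q^r+q^{2r}).
\]
\end{thmB}

\begin{proof}
By \eqref{eq:TN}, $T^{(N)}_d$ is obtained by expanding
$\prod_{i=1}^N(1-q^{3i}y)$ and replacing $y^k$ with $T_{d-3k}$. The formula
for $S_d$ now follows from Proposition~\ref{prop:count} and the $q$-binomial
theorem \cite[Theorem 3.3]{An}. A partition with $a+1$ columns and $b+1$ rows
consists of a hook of length $a+b+1$ and a partition inside a rectangle with
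sides $a$ and $b$. This gives the formula for $T_e$
\cite[Theorem 3.1]{An}. At $q=1$ we have $T_e=2^e$, so
$S_d=2^d(1-\frac18)^N$. Finally, the limit is
$\sum c_nq^n=\prod_{r\ge1}(1-q^{3r})/(1-q^r)$.
\end{proof}

\begin{remark}
The proof of Theorem A shows that equality holds in Lemma~\ref{lem:heis}. The
principally specialized character of $L(\Lambda_0)$ is thus a consequence of
the argument. The order of the factors matters only modulo vectors of lower
type, so Theorem A remains true when the factors of each admissible monomial
are multiplied in any chosen order.
\end{remark}

\end{document}
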